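\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}

\title{Density of rational points on the Jacobi--Madden surface and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Keywords:} Sums of fourth powers, K3 surfaces, genus one fibrations, Hilbert property\end{center}

\begin{abstract}
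Jacobi and Madden found infinitely many solutions of Euler's equation $a^4+b^4+c^4+d^4=e^4$ with non-zero terms on the hyperplane $e=a+b+c+d$. Veselovac and Piezas recently found infinitely many on several other hyperplanes $e=a+k^3(b+c+d)$. These solutions come from individual elliptic curves, which leaves open whether the rational points are dense in the quartic surfaces $S_k$ cut out by the hyperplanes. We prove that for every non-zero rational number $k$, either the number of rational points on $S_k$ is at most an absolute constant, or the rational points are dense in the real locus and are not thin. The same holds over every number field with a real embedding. In particular, the Jacobi--Madden surface and the surfaces of Veselovac and Piezas have Zariski dense rational points and the Hilbert property.
\end{abstract}

\section{Introduction}

Euler believed that a fourth power cannot be a sum of three positive fourth powers, but that it can be a sum of four. The second belief concerns the threefold
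\begin{equation}\label{euler}
V\colon\quad a^4+b^4+c^4+d^4=e^4
\end{equation}
in $\P^4$. It was confirmed in 1911 by Norrie's identity $30^4+120^4+272^4+315^4=353^4$. The first belief was refuted by Elkies \cite{El88}, who went on to show that the rational points of the section $d=0$ of $V$ are dense in its real locus.

Much less is known about solutions with $abcd\neq0$. By Harris and Tschinkel \cite{HT00}, the rational points of $V$ become Zariski dense over a finite extension of $\Q$. Their argument starts from a line on the threefold, and $V$ contains no real line. In 2008, Jacobi and Madden \cite{JM08} used a solution of Brudno \cite{Br64} to produce an elliptic curve of positive rank on the surface
\begin{equation}\label{JM}
a^4+b^4+c^4+d^4=(a+b+c+d)^4 .
\end{equation}
Further solutions of (\ref{JM}) were computed by MacLeod \cite{ML17}. In 2026, Veselovac and Piezas \cite{VP26} treated the more general hyperplane sections
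\begin{equation}\label{Sk}
S_k\colon\quad a^4+b^4+c^4+d^4=\bigl(a+k^3(b+c+d)\bigr)^4
\end{equation}
of $V$, and found infinite families of rational points for $k=3$ and for several other values of $k$. To our knowledge, the rational points were not known to be Zariski dense on any of the surfaces $S_k\subset\P^3$. In this paper we show that they are dense as soon as there are infinitely many.

\subsection{Main result}

Let $X$ be a geometrically integral variety over a number field $K$. A subset of $X(K)$ is \textsl{thin} if, outside a proper closed subset of $X$, it is covered by finitely many sets $\varphi(Y(K))$, where $Y$ is geometrically integral and $\varphi\colon Y\to X$ is finite and surjective of degree at least 2. If $X(K)$ is not thin, then $X$ has the \textsl{Hilbert property}. This implies that $X(K)$ is Zariski dense.

\begin{theorem}\label{main}
Let $K\subset\R$ be a number field. There is an integer $B$, depending only on $[K:\Q]$, such that for every non-zero $k\in K$ the following are equivalent.
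\begin{itemize}
\item[(i)] The set $S_k(K)$ has more than $B$ elements.
\item[(ii)] The set $S_k(K)$ is infinite.
\item[(iii)] The set $S_k(K)$ is dense in $S_k(\R)$ for the real topology.
\item[(iv)] The set $S_k(K)$ is not thin.
\end{itemize}
\end{theorem}

By \cite{JM08} and \cite{VP26}, condition (ii) holds over $\Q$ for $k=1$, for $k=3$, and for the other values of $k$ for which \cite{VP26} gives an infinite family. We obtain the following.

\begin{corollary}\label{cor}
For each of these values of $k$, the set $S_k(\Q)$ is dense in $S_k(\R)$, and $S_k$ has the Hilbert property over $\Q$. In particular this holds for the surface (\ref{JM}).
\end{corollary}

\begin{remark}\label{previous}
Moving rational points along two genus one fibrations is a standard technique. Elkies used it in \cite{El88}, and Logan, McKinnon and van Luijk \cite{LMvL10} applied it to diagonal quartic surfaces. Swinnerton-Dyer \cite{SD13} and van Luijk \cite{vL12} gave general criteria under which one rational point outside a certain proper closed subset forces Zariski density; see also \cite{BT99}. Corvaja and Zannier \cite{CZ17} and Demeio \cite{De21} showed how two fibrations can give the Hilbert property, and our proof of (iv) follows their method.

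The closed subset in such criteria may contain curves with infinitely many rational points, so the criteria do not give the implication from (ii) to (iii). For instance, the surface $x^4-y^4=h(z^4-w^4)$ has several genus one fibrations and contains rational lines for every $h\in\Q^*$, but the existence of a non-trivial rational point for every $h$ is only conjectured \cite{To23}. Our main new step is that, for the three natural fibrations on $S_k$, the exceptional subset has only \textsl{finitely many} real points (Proposition \ref{finite}).
\end{remark}

\begin{remark}
We do not decide for which $k$ the conditions of Theorem \ref{main} hold. If they hold over $\Q$ for infinitely many $k$, then $V(\Q)$ is Zariski dense in $V$. We do not prove this.
\end{remark}

\subsection{Set-up and idea of the proof}

A \textsl{genus one fibration} on a smooth projective surface $X$ is a morphism $\pi\colon X\to\P^1$ whose general fiber is a smooth, geometrically connected curve of genus 1. We do not require a section. An irreducible curve on $X$ is \textsl{vertical} for $\pi$ if it lies in a fiber, and \textsl{horizontal} otherwise. Over a number field $K$, a \textsl{fiber of positive rank} is a smooth fiber with infinitely many $K$-points.

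The resolution of $S_k$ has three genus one fibrations $\pi_1,\pi_2,\pi_3$. Each comes with an involution $\iota_i$ that preserves its fibers. A rational point $P$ on a smooth fiber of $\pi_i$ gives infinitely many others, unless the divisor class of $P-\iota_i(P)$ is torsion. The real locus of $S_k$ bounds a convex body, so each $\pi_i$ slices it into circles that shrink to two poles. One pole $o$ is common to all three fibrations. We show that a real curve along which the class of $P-\iota_i(P)$ is torsion must pass through $o$. A local computation at $o$ then shows that no real curve has this property for all three $i$.

\subsection{Contents of the paper}

Section \ref{fibrations} constructs the three fibrations and describes them over $\R$. Section \ref{torsion} shows that their torsion loci have finitely many real points in common. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{examples} spells out the cases $k=1$ and $k=3$.

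\section{Constructing three genus one fibrations}\label{fibrations}

Let $k$ be a non-zero real number and write $S=S_k$. Changing the signs of $b,c,d$ replaces $k$ by $-k$, so we assume $k>0$. Let $\zeta$ be a primitive cube root of unity.

\begin{notation}\label{coordinates}
Put
$$(x_1,x_2,x_3)=(b,c,d),\qquad s=x_1+x_2+x_3,\qquad e=a+k^3s,\qquad u=k(e+a).$$
Then $x_1,x_2,x_3,u$ are coordinates on $\P^3$. Since $2(e^4-a^4)=(e-a)(e+a)\bigl((e-a)^2+(e+a)^2\bigr)$, the surface $S$ is given by
\begin{equation}\label{model}
2(x_1^4+x_2^4+x_3^4)=su\,(u^2+k^8s^2).
\end{equation}
Let $o\in S$ be the point $x_1=x_2=x_3=0$; it is a smooth point. On the plane $s=0$, equation (\ref{model}) becomes $(x_1^2+x_1x_2+x_2^2)^2=0$. So this plane meets $S$ in two complex conjugate lines $L,L'$, which intersect in $o$.

For $i=1,2,3$, let $\Lambda_i$ be the line $s=u-2x_i=0$. It meets $S$ in two conjugate points $N_i\in L$ and $N_i'\in L'$. Let $\iota_i$ be the involution of $S$ that fixes $u$ and $x_i$ and interchanges the other two coordinates. Let $X\to S$ be the minimal resolution. We also write $\iota_i$ for the induced involution of $X$.
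\end{notation}

\begin{definition}
We denote by $\pi_i$ the projection from $\Lambda_i$, that is, the rational function
$$\pi_i=\frac{s}{u-2x_i}$$
on $X$. It is defined over $\Q(k)$ and satisfies $\pi_i\circ\iota_i=\pi_i$.
\end{definition}

The goal of this section is the following proposition. Its proof comes after two lemmas.

\begin{proposition}\label{structure}
The surface $X$ is a K3 surface with $X(\R)=S(\R)$, and the following hold.
\begin{itemize}
\item[(i)] Each $\pi_i$ is a genus one fibration $X\to\P^1$.
\item[(ii)] For $i\neq j$, the curves that are vertical for both $\pi_i$ and $\pi_j$ are $(-2)$-curves. They form a configuration of type $A_4$ if $k\neq1$, and of type $A_4+6A_1$ if $k=1$. A fiber of $\pi_i$ and a fiber of $\pi_j$ have only finitely many real points in common.
\item[(iii)] Composing $\pi_i$ with a real M\"obius transformation gives a surjective function $f_i\colon X(\R)\to[0,1]$ with exactly two critical points $o$ and $p_i$. We have $f_i^{-1}(0)=\{o\}$ and $f_i^{-1}(1)=\{p_i\}$, and $f_i^{-1}(t)$ is a circle for $0<t<1$.
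\end{itemize}
\end{proposition}

\begin{lemma}\label{nodes}
The singular points of $S$ are the six points $N_i,N_i'$, together with six points outside the plane $s=0$ if $k=1$. All of them are ordinary double points, and none is real.
\end{lemma}

\begin{proof}
The singular points are the points where the hyperplane $e=a+k^3s$ is tangent to $V$. At such a point, $(a^3:b^3:c^3:d^3:e^3)=(1:k^3:k^3:k^3:1)$. So they are the points
$$(a:b:c:d:e)=(1:k\zeta_1:k\zeta_2:k\zeta_3:\zeta_0),\qquad \zeta_0^3=\dots=\zeta_3^3=1,$$
that satisfy
\begin{equation}\label{tangency}
k^4(\zeta_1+\zeta_2+\zeta_3)=\zeta_0-1 .
\end{equation}
If $\zeta_0=1$, then $(\zeta_1,\zeta_2,\zeta_3)$ is a permutation of $(1,\zeta,\zeta^2)$ and $u=2k$. These are the points $N_i,N_i'$.

Suppose $\zeta_0\neq1$, so that $s\neq0$. The $\zeta_i$ with $i\geq1$ are not all equal, because $(\zeta_0-1)^3$ is not real. So exactly two are equal, and their sum $\zeta_1+\zeta_2+\zeta_3$ is a difference of two distinct cube roots of unity. Comparing absolute values in (\ref{tangency}) gives $k=1$. Then $(\zeta_1,\zeta_2,\zeta_3)$ is a permutation of $(\zeta_0,\zeta_0,\zeta_0^2)$, which gives six more points. None of the points we found is real.

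At each of these points $P$ all five coordinates are non-zero, so the Hessian of (\ref{euler}) at $P$ is a non-degenerate quadratic form. The tangent cone of $S$ at $P$ is given by the induced form on $P^\perp/P$, which is again non-degenerate.
\end{proof}

\begin{lemma}\label{convex}
The set $S(\R)$ lies in the affine chart $e=1$. There it is the smooth boundary of a compact, strictly convex body $\mathcal{B}$. On $\mathcal{B}$ we have $s\geq0$, with equality only at $o$.
\end{lemma}

\begin{proof}
A real point of $V$ has $e\neq0$. In the chart $e=1$, let $\mathcal{B}$ be the intersection of the strictly convex body $a^4+b^4+c^4+d^4\leq1$ with the hyperplane $a+k^3s=1$. This hyperplane contains the boundary point $o=(1,0,0,0)$ and is not tangent there. So it meets the interior of the body, and is therefore transversal to the whole boundary. On $\mathcal{B}$ we have $k^3s=1-a\geq0$, and $a=1$ only at $o$.
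\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{structure}}]
By Lemma \ref{nodes}, the surface $X$ is a K3 surface and $X(\R)=S(\R)$.

(i). Let $H$ be the class of a plane section, and let $E_i,E_i'$ be the exceptional curves over $N_i,N_i'$. The pull-back of a plane through a node contains the exceptional curve with multiplicity one. Since $\Lambda_i\cap S=\{N_i,N_i'\}$, the planes through $\Lambda_i$ give a pencil in $|H-E_i-E_i'|$ without fixed components. As $(H-E_i-E_i')^2=0$, the pencil has no base points, so $\pi_i$ is a morphism. By adjunction, each connected component of a general fiber has genus 1. Its image in $\P^3$ therefore has degree at least 3. The whole fiber has degree 4, so it is connected.

(ii). By symmetry we may take $(i,j)=(1,2)$. The lines $\Lambda_1$ and $\Lambda_2$ span the plane $s=0$. They meet in the point $(x_1:x_2:x_3:u)=(1:1:-2:2)$, which is not on $S$. A curve on $S$ that is vertical for both fibrations lies in a plane through $\Lambda_1$ and in a plane through $\Lambda_2$. If these planes were distinct, the curve would be a line through $(1:1:-2:2)$, which is impossible. So the curve is $L$ or $L'$.

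The exceptional curves that are vertical for both fibrations are those other than $E_1,E_1',E_2,E_2'$. The curves $E_3,L,L',E_3'$ form a chain, and for $k=1$ the six further exceptional curves are disjoint from it. The only real point on all these curves is $o$. This implies the last statement of (ii).

(iii). In the chart $e=1$ the linear form $u-2x_i$ takes the value $2k>0$ at $o$. By Lemma \ref{convex} and compactness, the form $\lambda=s+\varepsilon(u-2x_i)$ is positive on $\mathcal{B}$ for small $\varepsilon>0$. In the chart $\lambda=1$, the body $\mathcal{B}$ is again compact and strictly convex with smooth boundary. In that chart $s/\lambda=\pi_i/(\pi_i+\varepsilon)$ is a non-constant affine function. Its only critical points on the boundary are its unique minimum, which is $o$, and its unique maximum. The levels in between are convex closed curves. We let $f_i$ be $s/\lambda$ divided by its maximum.
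\end{proof}

\section{The common torsion locus}\label{torsion}

We keep the notation of Section \ref{fibrations}, and fix a positive integer $N$.

Let $\omega$ be the nowhere vanishing 2-form on $X$ obtained as the residue of equation (\ref{model}). It is defined over $\R$. Since $\iota_i$ is a linear map of determinant $-1$ that preserves the equation, we have $\iota_i^*\omega=-\omega$. So $\iota_i$ acts by $-1$ on the regular 1-forms of every smooth fiber $F$ of $\pi_i$. It follows that the map
$$\delta_i\colon F\longrightarrow\mathrm{Pic}^0(F),\qquad P\longmapsto[P-\iota_i(P)],$$
is finite of degree 4.

\begin{definition}\label{Z}
Let $Z_i\subset X$ be the union of the singular fibers of $\pi_i$ and the set of points $P$ on smooth fibers with $N\delta_i(P)=0$. It is a proper closed subset of $X$, defined over $\Q(k)$. We put $Z=Z_1\cap Z_2\cap Z_3$.
\end{definition}

In this section we prove the following.

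\begin{proposition}\label{finite}
The set $Z(\R)$ is finite, and its cardinality is bounded in terms of $N$ alone.
\end{proposition}

We measure $\delta_i$ at real points by a rotation number, a familiar tool for real elliptic surfaces (see for example \cite{Du10}).

\begin{definition}\label{rotation}
On each circle $f_i^{-1}(t)$ with $0<t<1$, the 1-form $\eta=\omega/df_i$ has no zeros. We orient the circle by $\eta$, and for $P$ on the circle we put
$$\alpha_i(P)=\left(\int_{\iota_i(P)}^{P}\eta\right)\Big/\left(\oint\eta\right)\ \in\ \R/\Z .$$
\end{definition}

\begin{remark}\label{coordinatesalpha}
The function $\alpha_i$ is smooth on $X(\R)\setminus\{o,p_i\}$. Along each circle its differential is $2\eta/\oint\eta$, which has no zeros. So $f_i$ and $\alpha_i$ are local coordinates at every point of $X(\R)\setminus\{o,p_i\}$.

If the circle is the real locus of a smooth fiber $F$, then integration of $\eta$ identifies the elliptic curve group $F(\R)$, for any choice of origin, with $\R/\Z$. In that case $N\delta_i(P)=0$ is equivalent to $N\alpha_i(P)=0$.
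\end{remark}

\begin{lemma}\label{pole}
Let $\Gamma\subset Z_i$ be an irreducible complex curve with infinitely many real points. If $\Gamma$ is horizontal for $\pi_i$, then $o$ is an accumulation point of $\Gamma(\R)$.
\end{lemma}

\begin{proof}
The curve $\Gamma$ equals its complex conjugate, and its normalization has real points. Let $C$ be a connected component of the real locus of the normalization. Then $C$ is a circle, and the natural map $\gamma\colon C\to X(\R)$ is injective outside a finite set. Since $\Gamma$ is horizontal, $f_i\circ\gamma$ has finite fibers, and only finitely many points of $\Gamma$ lie on singular fibers. By Remark \ref{coordinatesalpha} and continuity, $N\alpha_i\circ\gamma$ vanishes wherever it is defined.

It suffices to show that $o\in\gamma(C)$. Suppose not, and let $t_0\in C$ be a point where $f_i\circ\gamma$ is minimal. Then $\gamma(t_0)\notin\{o,p_i\}$, so $\alpha_i\circ\gamma$ is constant near $t_0$. The function $f_i\circ\gamma$ takes every value slightly above its minimum on both sides of $t_0$. As $f_i$ and $\alpha_i$ are local coordinates at $\gamma(t_0)$, the map $\gamma$ identifies infinitely many pairs of distinct points. This is a contradiction.
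\end{proof}

\begin{lemma}\label{local}
For all $c_1,c_2,c_3\in\R/\Z$, the point $o$ is not an accumulation point of the set where $\alpha_1=c_1$, $\alpha_2=c_2$ and $\alpha_3=c_3$.
\end{lemma}

\begin{proof}
We work in the chart $u=1$. Write $x_i=y_i+s/3$, so that $y_1+y_2+y_3=0$. On this plane we use polar coordinates $(r,\theta)$ defined by
$$y_i=r\cos\phi_i,\qquad \phi_i=\theta-\theta_i,\qquad (\theta_1,\theta_2,\theta_3)=\left(0,\tfrac{2\pi}{3},\tfrac{4\pi}{3}\right).$$
The involution $\iota_i$ fixes $r$ and sends $\phi_i$ to $-\phi_i$. The equation of $S$ is $\Phi=0$, where
$$\Phi=s+k^8s^3-2\sum_{j=1}^3(y_j+s/3)^4 .$$
Near $o$ it defines $s$ as an analytic function of $(y_1,y_2)$. Since $\sum_j\cos^4\phi_j=9/8$, we find
$$s=\tfrac94r^4\bigl(1+O(r^3)\bigr),\qquad \frac{\partial\Phi}{\partial s}=1+O(r^3).$$
Here and below the error terms are analytic in $(r,\theta)$, so they may be differentiated. Up to a constant factor, $\omega=\bigl(1+O(r^3)\bigr)\,r\,dr\wedge d\theta$.

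Fix $i$ and write $\phi=\phi_i$. We have $\pi_i=s/(1-2x_i)=\tfrac94r^4\bigl(1+2r\cos\phi+O(r^2)\bigr)$. So the small circles of $f_i$ around $o$ are the level curves of
$$g=\left(\tfrac49\pi_i\right)^{1/4}=r+\tfrac12r^2\cos\phi+O(r^3).$$
On the circle $g=R$ we have
$$r=R\left(1-\tfrac12R\cos\phi+O(R^2)\right),\qquad \frac{\partial g}{\partial r}=1+R\cos\phi+O(R^2).$$
On this circle $\eta$ is a constant multiple of $\omega/dg$, and hence of
$$\left(1-\tfrac32R\cos\phi+O(R^2)\right)d\phi .$$
We integrate from $-\phi$ to $\phi$ and divide by the period $2\pi+O(R^2)$. After changing the sign of $\omega$ if necessary, which changes the signs of all the $\alpha_i$, we get
\begin{equation}\label{expansion}
\pi\alpha_i\equiv\phi_i-\tfrac32\,r\sin\phi_i+O(r^2)\pmod{\pi}.
\end{equation}

Suppose that $\alpha_1,\alpha_2,\alpha_3$ are constant along a sequence of points different from $o$ that tends to $o$. Subtracting two of the congruences (\ref{expansion}) gives
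$$\pi(\alpha_i-\alpha_j)+\theta_i-\theta_j\equiv-\tfrac32\,r(\sin\phi_i-\sin\phi_j)+O(r^2)\pmod\pi .$$
The left side is constant and the right side tends to 0, so the constant is 0 modulo $\pi$. Therefore $\sin\phi_i-\sin\phi_j=O(r)$ along the sequence, for all $i$ and $j$. Since $\sum_i\sin\phi_i=0$, each $\sin\phi_i$ tends to 0. This contradicts $\sum_i\sin^2\phi_i=3/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{finite}}]
Suppose that $Z(\R)$ is infinite. Then $Z$ contains an irreducible complex curve $\Gamma$ with infinitely many real points. By Proposition \ref{structure}(ii), it is horizontal for at least one of the fibrations. So $\Gamma(\R)$ accumulates at $o$ by Lemma \ref{pole}.

For each $i$, the fiber of $\pi_i$ through $o$ has no other real point. Hence $\Gamma$ is horizontal for all three fibrations. At all but finitely many points of $\Gamma(\R)$ we therefore have $N\alpha_1=N\alpha_2=N\alpha_3=0$. This leaves finitely many values for $(\alpha_1,\alpha_2,\alpha_3)$, and one of them is taken along a sequence tending to $o$. That contradicts Lemma \ref{local}.

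Now let $k$ vary. Outside a finite set of values of $k$, the surfaces $X$ are the members of one smooth projective family, on which the $\pi_i$ and $\iota_i$ are defined. The conditions in Definition \ref{Z} define a constructible subset of the total space. So the finite sets $Z(\R)$ are the fibers of a semialgebraic map. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR98}, these fibers have finitely many homeomorphism types, so their cardinality is bounded. The finitely many excluded values of $k$ do not affect this.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $K\subset\R$ be a number field and let $k\in K$ be non-zero. As before we may assume $k>0$. We use the following theorem of Merel.

\begin{theorem}[\cite{Me96}]\label{merel}
There is a positive integer $N$, depending only on $[K:\Q]$, that annihilates the torsion subgroup of $E(K)$ for every elliptic curve $E$ over $K$.
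\end{theorem}

We define the sets $Z_i$ and $Z$ with this $N$.

\begin{lemma}\label{propagate}
Let $i,j\in\{1,2,3\}$ be distinct.
\begin{itemize}
\item[(i)] Every point of $X(K)\setminus Z_i$ lies on a fiber of $\pi_i$ of positive rank.
\item[(ii)] Let $F$ be a fiber of $\pi_i$ of positive rank. Then $F(\R)$ is a circle in which $F(K)$ is dense, and $F\cap Z_j$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(i). The fiber through such a point $P$ is an elliptic curve over $K$ with origin $P$. The point $\iota_i(P)$ is not annihilated by $N$, so it has infinite order.

(ii). Since $F(\R)$ is infinite, Proposition \ref{structure}(iii) shows that it is a circle that does not contain $o$. The infinite subgroup $F(K)$ is dense in it. By Proposition \ref{structure}(ii), the curve $F$ is horizontal for $\pi_j$. So $F$ is not contained in $Z_j$, by Lemma \ref{pole}.
\end{proof}

For the Hilbert property we also need the following lemma. Let $\Delta\subset X$ be the union of the curves that are vertical for both $\pi_1$ and $\pi_2$.

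\begin{lemma}\label{simplyconnected}
Over $\C$, the surface $X\setminus\Delta$ has no connected finite \'etale cover of degree greater than 1.
\end{lemma}

\begin{proof}
Let $X'$ be obtained from $X$ by contracting $\Delta$. By Proposition \ref{structure}(ii), it has one singular point of type $A_4$ and at most six of type $A_1$. A connected Galois \'etale cover of $X\setminus\Delta$ of degree $n$ extends to a finite cover $W\to X'$ with $W$ normal. The singular points of $W$ have type $A_4$ or $A_1$, and its canonical bundle is trivial. So its minimal resolution is a K3 surface or an abelian surface, and has Euler number at most 24.

The orbifold Euler number $e_{\mathrm{orb}}$ is the Euler number of the minimal resolution, minus $24/5$ for each $A_4$ point and $3/2$ for each $A_1$ point. It is multiplicative in covers that are \'etale outside the singular points. Hence
$$24\geq e_{\mathrm{orb}}(W)=n\,e_{\mathrm{orb}}(X')\geq n\left(24-\tfrac{24}{5}-9\right)=\tfrac{51}{5}\,n,$$
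so $n\leq2$. If $n=2$, then the $A_4$ point, whose local fundamental group has order 5, has two preimages of type $A_4$. This gives $e_{\mathrm{orb}}(W)\leq72/5<102/5$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $B$ be the bound for the cardinality of $Z(\R)$ from Proposition \ref{finite}. It depends only on $[K:\Q]$. Each of (iii) and (iv) implies (ii), and (ii) implies (i).

Assume (i). The singular points of $S$ are not real, so $X(K)=S(K)$. Hence some point of $X(K)$ lies outside $Z$. By symmetry we may assume that it lies outside $Z_1$, so that $\pi_1$ has a fiber of positive rank. Lemma \ref{propagate} then shows that both $\pi_2$ and $\pi_1$ have infinitely many fibers of positive rank.

\medskip
\textsl{Proof of (iii).} For $i=1,2$, let $\Omega_i\subset X(\R)$ be the closure of the union of the real loci of the fibers of $\pi_i$ of positive rank. By Lemma \ref{propagate}(ii), the set $\Omega_i$ lies in the closure of $X(K)$. The level sets of $f_i$ vary continuously by Proposition \ref{structure}(iii), so $\Omega_i$ is a union of level sets of $f_i$.

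Let $F$ be a fiber of $\pi_1$ of positive rank. By Lemma \ref{propagate}, the set $F(K)\setminus Z_2$ is dense in $F(\R)$ and is contained in $\Omega_2$. So $\Omega_1\subset\Omega_2$, and by symmetry $\Omega_1=\Omega_2$. Let $\Omega$ be the connected component of this set that contains $F(\R)$. All level sets of $f_1$ and $f_2$ are connected, so
$$\Omega=f_1^{-1}(I_1)=f_2^{-1}(I_2)$$
for closed intervals $I_1,I_2\subset[0,1]$, and $I_1$ meets $(0,1)$.

Suppose that $I_1\neq[0,1]$. Then $I_1$ has an endpoint $t$ in $(0,1)$, and the circle $f_1^{-1}(t)$ lies in the boundary of $\Omega$. On that boundary $f_2$ takes at most two values, namely the endpoints of $I_2$. This contradicts Proposition \ref{structure}(ii). Hence $\Omega=X(\R)$, which proves (iii).

\medskip
\textsl{Proof of (iv).} Let $D\subset X$ be a proper closed subset. Consider finitely many finite surjective morphisms $\varphi\colon Y\to X$ of degree at least 2, with $Y$ normal and geometrically integral. It suffices to find a point of $X(K)\setminus D$ that lifts to a $K$-point on none of these covers.

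Say that a cover is of the \textsl{first kind} if its branch locus contains a curve that is horizontal for $\pi_1$, and of the \textsl{second kind} otherwise. By Lemma \ref{simplyconnected} and purity of the branch locus, a cover of the second kind is branched along a curve that is horizontal for $\pi_2$. It is also \'etale over all but finitely many fibers of $\pi_1$.

Suppose that $\varphi$ is branched along a curve that is horizontal for $\pi_i$. The geometric components of the generic fiber of $\pi_i\circ\varphi$ are conjugate to each other. So each of them is a ramified cover of a curve of genus 1, and has genus at least 2. By Faltings's theorem \cite{Fa83}, for all but finitely many fibers $F$ of $\pi_i$, only finitely many points of $F(K)$ lift to $Y(K)$.

Apply this with $i=2$. We get a fiber $F'$ of $\pi_2$ of positive rank on which only finitely many $K$-points lift to a cover of the second kind. The curve $F'$ is horizontal for $\pi_1$, and $F'\cap Z_1$ is finite. So we can choose a point $P\in F'(K)$ that lifts to no cover of the second kind, and such that the fiber $F$ of $\pi_1$ through $P$ has the following properties:
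\begin{itemize}
\item[(a)] $F$ has positive rank and is not contained in $D$;
\item[(b)] the covers of the second kind are \'etale over $F$;
\item[(c)] only finitely many points of $F(K)$ lift to a cover of the first kind.
\end{itemize}
Take $P$ as the origin of $F$. Let $C$ be a component of the preimage of $F$ in a cover of the second kind, with $C(K)\neq\emptyset$. By (b), the map $C\to F$ is an isogeny followed by a translation. By the Mordell--Weil theorem, the image of $C(K)$ is a coset of a subgroup of finite index in $F(K)$. This coset does not contain $P$, so it is disjoint from the subgroup.

Intersecting these finitely many subgroups gives a subgroup of finite index in $F(K)$, none of whose points lifts to a cover of the second kind. It is infinite by (a). By (a) and (c), all but finitely many of its points lie outside $D$ and lift to no cover of the first kind. This proves (iv).
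\end{proof}

\begin{remark}
The proof shows that a single point of $S_k(K)$ outside the finite set $Z(\R)$ implies conditions (i)--(iv). Whether a given point lies outside $Z$ can be checked with the group law on the three fibers through it.
\end{remark}

\section{Examples}\label{examples}

The fibers are easy to write down. Put $\rho=s-2x_1$ and $Q=x_2^2+x_2x_3+x_3^2$. The classical identity $x_2^4+x_3^4+(x_2+x_3)^4=2Q^2$, which also underlies \cite{JM08}, turns (\ref{model}) into
$$4Q^2=s\bigl(\rho^3+u^3+s^2(\rho+k^8u)\bigr).$$
Hence for general $m$, the fiber of $\pi_1$ in the plane $u+\rho=ms$ is birational to the intersection of quadrics
\begin{equation}\label{quadrics}
ws=2Q,\qquad w^2=m(\rho^2-\rho u+u^2)+s(\rho+k^8u),
\end{equation}
in the coordinates $x_1,x_2,x_3,w$, where $u=ms-\rho$.

\begin{example}
Let $k=1$, so that $S_1$ is the surface (\ref{JM}). Brudno's solution is
$$(a,b,c,d)=(5400,-2634,1770,955),\qquad e=5491 .$$
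It has $s=91$, $u=10891$ and $\rho=5359$, so it lies on the curve (\ref{quadrics}) with $m=1250/7$ and $w=126050$. Jacobi and Madden deduced from this solution that $S_1(\Q)$ is infinite \cite{JM08}. By Theorem \ref{main}, every real solution of
$$a^4+b^4+c^4+d^4=1,\qquad a+b+c+d=1$$
is a limit of rational solutions with $abcd\neq0$. The proof also shows that the rational numbers $m$ for which (\ref{quadrics}) has infinitely many rational points are dense among the real numbers $m$ for which the plane $u+\rho=ms$ meets $S_1(\R)$.
\end{example}

\begin{example}
Let $k=3$. Veselovac and Piezas \cite{VP26} show that the surface
$$a^4+b^4+c^4+d^4=\bigl(a+27(b+c+d)\bigr)^4$$
has infinitely many rational points. By Theorem \ref{main}, its rational points are dense in its real locus and are not thin. The same argument applies to their other values of $k$. It uses only that there are infinitely many points, and needs no information about the curves on which they lie.
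\end{example}

\end{document}
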